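# A Necessary and Sufficient Stability Criterion for the Real Periodic Waves of the Cubic-Quintic and Other Generalized NLS Equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the spectral stability of the real periodic waves of the cubic-quintic nonlinear Schrödinger (NLS) equation, at every amplitude and for all signs of the coefficients. A wave is stable on the line if and only if it is stable both to perturbations of its own period and to long modulations. Each requirement reduces to a scalar inequality. When the first holds, the unstable Floquet exponents form at most one interval, adjacent to zero. For a defocusing quintic term every sign-changing wave meets the first requirement, and stability is decided by one inequality between complete elliptic integrals. The criterion also holds for all monotone and all concave nonlinearities. We apply it to the dark and bright families of Khare, Saxena and Law.

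## 1 Introduction

Periodic wave trains in optical media and condensates are often modeled by

$$iu_t+u_{xx}+f(|u|^2)u=0. \tag{1}$$

The simplest non-integrable choice is the cubic-quintic NLS (CQNLS) equation, with $f(\rho)=b\rho+c\rho^2$. Every real solution of the static field equation

$$\phi''+a\phi+f(\phi^2)\phi=0 \tag{2}$$

gives a standing wave $e^{-iat}\phi(x)$, and a Galilean boost sets it in motion without affecting its stability. Khare, Saxena and Law [1] used this correspondence to list elliptic solutions of the CQNLS equation, and they computed the spectra of some of them. Two questions remained. Certain periodic waves of dark type had unstable computed spectra, yet barely changed under time evolution. Also, no stable periodic wave of bright type was found.

For the cubic equation, periodic waves are well understood. Rowlands [2] studied their modulations, Gallay and Haragus [3] treated small amplitudes, and integrability gives the full spectrum [4, 5]. Gustafson, Le Coz and Tsai [6] proved co-periodic spectral stability of the snoidal waves, and of a range of cnoidal waves, without integrability.

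For general $f$, there are co-periodic and long-wave criteria for waves that do not vanish [7, 8], and an index that detects where spectrum may leave the imaginary axis [9]. For the CQNLS equation, Alves and Natali [10] proved co-periodic orbital stability of positive waves in the even class, and stabilization by competing nonlinearities has been observed numerically [11, 12]. The analytical results do not control the intermediate Floquet exponents, where colliding eigenvalues might create isolated bands of instability. We know of no necessary and sufficient criterion in the literature for a non-integrable case of Eq. (1).

Here we give such a criterion for real periodic waves. It is stated and proved in Sec. 2. In Sec. 3 we make it explicit for the CQNLS equation and answer the two questions above. Sec. 4 contains our conclusions, and two steps of the proof are placed in the appendices.

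## 2 Stability of the Static Solutions as NLS Waves

### 2.1 The criterion

Let $f\in C^2$, let $\phi$ be a nonconstant real periodic solution of Eq. (2), and put $\psi=\phi'$. Perturbations with time dependence $e^{\pm2i\omega t}$ correspond to solutions $w=(U,V)$ of

$$L_+U=2\omega V,\qquad L_-V=2\omega U, \tag{3}$$

where $L_-=-\partial_x^2-a-f(\phi^2)$ and $L_+=L_--2f'(\phi^2)\phi^2$. We have $L_-\phi=L_+\psi=0$. We write $z=\omega^2$.

A wave without zeros is always unstable, by a known argument (compare [13]). For each Floquet multiplier other than 1, $L_-$ is positive, while $L_+$ has a negative eigenvalue because $\psi$ has two zeros per period. The minimum of $\langle L_+U,U\rangle/\langle L_-^{-1}U,U\rangle$ is then a negative value of $4z$.

From now on $\phi$ changes sign. After translating and rescaling, it increases from $\phi(0)=0$ to its maximum $\phi(\ell)=1$. It is odd about $0$ and even about $\ell$, and has period $4\ell$. The spectrum on the line is the union of the spectra under the conditions [14]

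$$w(x+2\ell)=-e^{-i\xi}w(x),\qquad 0\le\xi\le\pi, \tag{4}$$

negative $\xi$ being equivalent by reflection. We call $\xi$ *stable* if all its eigenvalues $\omega$ are real. The wave is

- *stable on the line* if every $\xi$ is stable;
- *co-periodically stable* if $\xi=0$ and $\xi=\pi$, which together give the perturbations of period $4\ell$, are stable;
- *modulationally stable* if all sufficiently small $\xi>0$ are stable.

On $[0,\ell]$ we use the coordinate $r=\phi^2\in[0,1]$, and set

$$d\alpha=\frac{dx}{\phi^2},\qquad d\beta=\frac{dx}{\psi^2},\qquad e_0=1-r,\qquad e_1=r.$$

Divergent integrals and boundary values are Hadamard finite parts: we discard the term proportional to $1/x$ or $1/(\ell-x)$. Integrands will satisfy $g=g(0)+O(r)$ for $d\alpha$, and $g=g(1)+O(1-r)$ for $d\beta$. If $g$ vanishes at the singular end, the integral is an ordinary one.

With $k(r,s)=\min(r,s)-rs$, define $K_\alpha g(r)=\int k(r,s)g(s)\,d\alpha(s)$, and likewise $K_\beta$. Since $0\le k\le s(1-s)$, these are positive compact operators on $C[0,1]$. Let $1/\bar z>0$ be the spectral radius of $K_\beta K_\alpha$. For $|z|<\bar z$ and $i,j\in\{0,1\}$ put

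$$\begin{aligned}
A_{ij}(z)&=\int e_i(1-zK_\beta K_\alpha)^{-1}e_j\,d\alpha,\qquad
B_{ij}(z)=\int e_i(1-zK_\alpha K_\beta)^{-1}e_j\,d\beta,\\
N_{ij}(z)&=-(-1)^{i+j}+z\int e_i(1-zK_\beta K_\alpha)^{-1}K_\beta e_j\,d\alpha .
\end{aligned} \tag{5}$$

The matrices $A,B$ are symmetric, with constant terms

$$\alpha_{ij}=\int e_ie_j\,d\alpha,\qquad \beta_{ij}=\int e_ie_j\,d\beta .$$

All Taylor coefficients of $A_{ij},B_{ij},N_{01},N_{10}$ are positive, except possibly the two finite parts $\alpha_{00}$ and $\beta_{11}$. Let

$$\mathcal T=\alpha_{00}\beta_{11}+\alpha_{11}\beta_{00}-2\alpha_{01}\beta_{01},\qquad \mathcal D=\det(\alpha_{ij})\det(\beta_{ij}).$$

Our two conditions are

$$A_{00}(z)<0\quad\text{and}\quad zA_{00}(z)B_{11}(z)\ge N_{01}(z)^2\quad\text{for some }z\in(0,\bar z), \tag{CP}$$

$$\mathcal T\ge2\sqrt{\mathcal D}. \tag{MS}$$

Note that (CP) implies $\alpha_{00},\beta_{11}<0$, and hence $\mathcal D>0$.

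**Theorem I.** *Suppose that $f(\rho)=b\rho+c\rho^2$ with any real $b,c$, or that $\min(\alpha_{00},\beta_{11})\le0$. The latter holds whenever $f$ is monotone or concave on $[0,1]$.*

*(i) The wave is co-periodically stable if and only if (CP) holds.*

*(ii) In that case the unstable exponents form an interval $0<\xi<\xi_0$, which is empty if and only if (MS) holds.*

*Thus the wave is stable on the line if and only if it is co-periodically and modulationally stable, that is, if and only if (CP) and (MS) both hold.*

In particular, a co-periodically stable wave is stable under perturbations of $n$ times its period exactly when $n\xi_0\le\pi$.

**Theorem II.** *If $f$ is concave on $[0,1]$, then (CP) always holds, and the wave is stable on the line if and only if (MS) holds. This includes the CQNLS equation with $c\le0$.*

### 2.2 Theoretical development

We begin with a standard consequence of Krein signature theory [14], which was used for the cubic equation in [6].

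**Lemma 1.** *An exponent $\xi\in(0,\pi]$ is stable if and only if it has an eigenfunction with $\omega>0$ and $\langle L_-V,V\rangle\le0$.*

*Proof.* The antiperiodic functions $\phi,\psi$ each have one zero per period $2\ell$. So zero is an end of the first spectral gap, possibly closed, of each of $L_\pm$ [15]. For $\xi\ne0$, both operators are therefore invertible with exactly one negative eigenvalue.

Pontryagin's theorem says that a bounded self-adjoint operator in a Pontryagin space with one negative square has an eigenvector of nonpositive square [16]. Apply it to the injective operator $L_-^{-1}L_+^{-1}$ on $H^1$, with the form $\langle L_-V,V\rangle$. If $\xi$ is stable, the resulting eigenvalue $1/(4z)$ is positive.

Conversely, let $w$ be as stated, so that also $\langle L_+U,U\rangle=\langle L_-V,V\rangle\le0$. Suppose $\hat w$ is an eigenfunction with $\hat z\notin(0,\infty)$. Since $\hat z\ne z$, we have $\langle L_+U,\hat U\rangle=\langle L_-V,\hat V\rangle=0$. The product

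$$\langle L_+\hat U,\hat U\rangle\langle L_-\hat V,\hat V\rangle=4\hat z\,|\langle\hat U,\hat V\rangle|^2$$

is real, hence nonpositive. One of $L_\pm$ is then nonpositive on a plane, which is impossible. ∎

**A beam system.** For $\omega\neq0$, put $p=\psi U'-\psi'U$ and $q=\phi V'-\phi'V$. With a dot denoting $d/dr$, Eq. (3) gives $\dot p=-\omega V/\phi$ and $\dot q=-\omega U/\psi$. Hence it is equivalent to

$$-d\dot p=\omega q\,d\alpha,\qquad -d\dot q=\omega p\,d\beta . \tag{6}$$

This is an Euler–Bernoulli equation with singular weights, and our sign arguments are in the spirit of classical oscillation theory for such equations [17]. The functions $p,q$ are continuous on $[0,1]$. For $w\ne0$, neither is affine on any interval.

Write $P=(p,\dot p)$ and $Q=(q,\dot q)$. The two singular slopes have finite parts $\dot p(0)=-\omega V'(0)/\psi(0)$ and $\dot q(1)=-\omega U'(\ell)/\psi'(\ell)$. Therefore

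$$\begin{aligned}
w'(0)=0&\iff P(0)=0,&\qquad w(0)=0&\iff Q(0)=0,\\
w'(\ell)=0&\iff Q(1)=0,& w(\ell)=0&\iff P(1)=0 .
\end{aligned}$$

For solutions $w,\hat w$ at frequencies $\omega,\hat\omega$, let $\mathcal W(w,\hat w)=p\dot{\hat q}-\dot p\hat q$. Eq. (6) gives Green's identity

$$\big[\mathcal W(w,\hat w)\big]_0^1=\omega\int q\hat q\,d\alpha-\hat\omega\int p\hat p\,d\beta . \tag{7}$$

Let $\mathbf p=(p_0,p_1)$ be the end values of $p$, and $\partial\mathbf p=(\dot p(0),-\dot p(1))$ its inward slopes. Integrating Eq. (6) gives

$$p=p_0e_0+p_1e_1+\omega K_\alpha q,\qquad (\partial\mathbf p)_i=p_{1-i}-p_i+\omega\int e_iq\,d\alpha , \tag{8}$$

and likewise for $q$. For $|z|<\bar z$, arbitrary end values thus determine a unique solution, and

$$\partial\mathbf p=N\mathbf p+\omega A\mathbf q,\qquad \partial\mathbf q=N^T\mathbf q+\omega B\mathbf p . \tag{9}$$

If $\omega>0$, nonnegative end values give $p,q\ge0$.

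By the Krein–Rutman theorem [18], there is a nonzero positive measure $\nu$ with $\nu=\bar z\,\nu\circ K_\beta K_\alpha$. This identity shows that $\nu$ has no atoms, so $\nu(e_0)>0$. Two facts follow.

- **(F1)** If $g\ge0$ is continuous and $g\ge\epsilon e_0+zK_\beta K_\alpha g$ with $\epsilon,z>0$, then $z<\bar z$. To see this, apply $\nu$.
- **(F2)** $A_{00}(z)\to\infty$ as $z\uparrow\bar z$. Indeed, $g=(1-zK_\beta K_\alpha)^{-1}e_0$ has $\nu(g)\to\infty$. But $K_\alpha(g-e_0)\le A_{00}-\alpha_{00}$, so a bound on $A_{00}$ would bound $g$.

**The dispersion relation.** Put $\theta=(\pi-\xi)/2$, $C=\cos\theta$, $S=\sin\theta$ and $y=C^2=\sin^2(\xi/2)$. Write $w=w_e+iw_o$, with $w_e$ even and $w_o$ odd, and set

$$\tilde w_e=Cw_e+Sw_o,\qquad \tilde w_o=-Sw_e+Cw_o .$$

Condition (4) says that $\tilde w_e'(\ell)=\tilde w_o(\ell)=0$. The boundary conditions are therefore

$$P_e(0)=0,\qquad \tilde P_o(1)=0,\qquad Q_o(0)=0,\qquad \tilde Q_e(1)=0 . \tag{10}$$

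In terms of $h=(q_e(0),\tilde q_o(1),p_o(0),\tilde p_e(1))$, the end values are

| | $w_e$ | $\tilde w_o$ | $w_o$ | $\tilde w_e$ |
|---|---|---|---|---|
| $\mathbf p$ | $(0,Ch_4)$ | $(Ch_3,0)$ | $(h_3,Sh_4)$ | $(Sh_3,h_4)$ |
| $\mathbf q$ | $(h_1,-Sh_2)$ | $(-Sh_1,h_2)$ | $(0,Ch_2)$ | $(Ch_1,0)$ |

For $0<|z|<\bar z$, Eq. (9) turns the four slope conditions in (10) into $Mh=0$, where

$$M=\begin{pmatrix}
\omega A_{00}&-\omega SA_{01}&0&CN_{01}\\
-\omega SA_{01}&\omega A_{11}&CN_{10}&0\\
0&CN_{10}&\omega B_{00}&\omega SB_{01}\\
CN_{01}&0&\omega SB_{01}&\omega B_{11}
\end{pmatrix}. \tag{11}$$

Define

$$X=\frac{zA_{00}B_{11}}{N_{01}^2},\qquad Y=\frac{zA_{11}B_{00}}{N_{10}^2},\qquad \mu=\frac{zA_{01}B_{01}}{N_{01}N_{10}},$$

$$Z=-z^2\,\frac{A_{01}^2B_{00}B_{11}+B_{01}^2A_{00}A_{11}}{(N_{01}N_{10})^2}.$$

Then $F=\det M/(N_{01}N_{10})^2$ equals

$$F(z,y)=(X-y)(Y-y)+(1-y)\big[Z+2y\mu+(1-y)\mu^2\big]. \tag{12}$$

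This is quadratic in $y$, with leading coefficient $(1-\mu)^2$. We have $\mu\ne1$, since otherwise Eq. (9) would give a nonzero solution with $P(0)=Q(0)=0$.

**The energy.** Let $\omega>0$. The conditions (10) are real, and the form in Lemma 1 splits over the real and imaginary parts of $(w_e,w_o)$. We may therefore take $w_e,w_o$ real. The identity

$$V'^2+(\phi''/\phi)V^2=q^2/\phi^2+(\psi V^2/\phi)'$$

and its analogue for $U$ give

$$\mathcal E:=\tfrac12\langle L_-V,V\rangle=\int(q_e^2+q_o^2)\,d\alpha=\int(\tilde p_e^2+\tilde p_o^2)\,d\beta . \tag{13}$$

The terms in $q_o$ and $\tilde p_o$ are ordinary integrals, hence nonnegative.

For any real $h$, the table and Eq. (9) show that $h^TMh$ is the sum of $\mathbf q\cdot\partial\mathbf p+\mathbf p\cdot\partial\mathbf q$ over $w_e$ and $w_o$. Subtract from Eq. (7) the same identity with $w,\hat w$ exchanged. This shows that the $\omega$-derivative of each summand, at fixed end values, is $\int q^2d\alpha+\int p^2d\beta$. At an eigenvalue, therefore,

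$$h^T(\partial_\omega M)h=2\mathcal E . \tag{14}$$

We shall often use the *mirror symmetry* of these formulas:

$$r\leftrightarrow1-r,\quad p\leftrightarrow q,\quad \alpha\leftrightarrow\beta,\quad w_e\leftrightarrow\tilde w_e,\quad w_o\leftrightarrow-\tilde w_o,\quad h_1\leftrightarrow h_4,\quad h_2\leftrightarrow-h_3 .$$

### 2.3 Co-periodic perturbations

Suppose $g(0),\hat g(0)>0$, and that $\int g^2d\alpha$ and $\int\hat g^2d\alpha$ are nonpositive. Then

$$\int g\hat g\,d\alpha\le0, \tag{15}$$

strictly unless $g,\hat g$ are proportional. This follows by normalizing $g(0)=\hat g(0)$ and expanding the ordinary integral $\int(g-\hat g)^2d\alpha$.

**Lemma 2.** *Let $\alpha_{00}\le0$ and $\omega>0$. If a nonzero real solution has $P(0)=0$ and $\int q^2d\alpha\le0$, then $q(0)p>0$ on $(0,1]$.*

*Proof.* If $q(0)=0$, the integral would be positive. So take $q(0)>0$. For $0<t\le1$, the function $g=(1-r/t)_+$ satisfies $\int g^2d\alpha\le\alpha_{00}\le0$. Integrating Eq. (6) and using (15) gives $p(t)=-\omega t\int gq\,d\alpha>0$. ∎

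When $\alpha_{00},\beta_{11}<0$, let $z_0$ be the first positive zero of $A_{00}B_{11}$. By (F2), $z_0<\bar z$. Condition (CP) says that $X$ reaches 1 in $(0,z_0)$, and we call the first such point $z_*$.

**Lemma 3.** *(a) If $\alpha_{00},\beta_{11}\le0$, then $\xi=0$ is stable.*

*(b) If (CP) holds, then $\xi=\pi$ is stable. At $z_*$ there is a solution $\hat w$ with $\hat P(0)=\hat Q(1)=0$, $\ \hat p,\hat q\ge0$, $\ \hat q(0),\hat p(1)>0$ and $\mathcal E\le0$.*

*(c) If $\min(\alpha_{00},\beta_{11})\le0$ and $\xi=\pi$ is stable, then (CP) holds.*

*Proof.* (a) For $C=0$, the conditions (10) decouple. By mirror symmetry it suffices to treat a nonzero solution with $P(0)=P(1)=0$ and complex $\omega\ne0$. Eq. (8) gives $\int e_0q\,d\alpha=0$, so

$$\int|q|^2d\alpha=\int|q-q_0e_0|^2d\alpha-\alpha_{00}|q_0|^2>0 .$$

Also $\int|p|^2d\beta>0$, because $p(1)=0$. Eq. (7) with $\hat w=\bar w$ gives $\omega/\bar\omega>0$, so $\omega$ is real.

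(b) For $S=0$, the variables $h_1,h_4$ form a block of $M$ with negative diagonal, positive off-diagonal entries and determinant $N_{01}^2(X-1)$. At $z_*$ its null vector $h$ can be taken positive, and its adjugate is a negative multiple of $hh^T$. Since $X'(z_*)\ge0$, Eq. (14) gives $\mathcal E\le0$. Now apply Lemma 1.

(c) By mirror symmetry, assume $\alpha_{00}\le0$. Lemma 1 and Eq. (13) provide a nonzero real solution with $\omega>0$, $P(0)=Q(1)=0$ and $\int q^2d\alpha\le0$. By Lemma 2, we may take $q(0)>0$ and $p>0$ on $(0,1]$. Then $q$ is concave, hence nonnegative, and (F1) gives $z<\bar z$. The first and last rows of $Mh=0$ now give $A_{00},B_{11}<0$ and $X=1$. ∎

### 2.4 General perturbations

Throughout this subsection, $\alpha_{00},\beta_{11}<0$. For $0<z<z_0$ the quantities $X,Y,Z,\mu$ are positive. So Eq. (12) gives $F(z,0)>0$, and for $0<y<1$,

$$F(z,y)\le0\quad\Longrightarrow\quad y\text{ lies strictly between }X\text{ and }Y. \tag{16}$$

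Consider a zero of $F$ in $(0,z_0)\times(0,1)$. The signs of the entries of $M$ give

$$\begin{aligned}
(\operatorname{adj}M)_{12}&=-M_{12}M_{33}M_{44}+M_{34}(M_{12}M_{34}-M_{23}M_{14})<0,\\
(\operatorname{adj}M)_{34}&=-M_{34}M_{11}M_{22}+M_{12}(M_{12}M_{34}-M_{23}M_{14})>0 .
\end{aligned}$$

Hence $M$ has rank three, $\operatorname{adj}M=\kappa hh^T$, and

$$\kappa h_1h_2<0<\kappa h_3h_4 . \tag{17}$$

Expanding the diagonal cofactors gives

$$\sum_i|M_{ii}|(\operatorname{adj}M)_{ii}=2y(N_{01}N_{10})^2(X-Y).$$

Together with Eq. (14), this yields

$$\operatorname{sgn}\kappa=\operatorname{sgn}(X-Y),\qquad \operatorname{sgn}F_z=\operatorname{sgn}(\kappa\mathcal E). \tag{18}$$

The central step is the following lemma, proved in Appendix A.

**Lemma 4.** *If $F=F_y=0$ at a point of $(0,z_0)\times(0,1)$, then $F_z<0$ there.*

Thus, as $z$ increases, two real roots $y\in(0,1)$ can appear but can never merge and disappear.

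**Lemma 5.** *Let $F(z_1,y_1)=0$ at a point of $(0,z_0)\times(0,1)$. Suppose either that $X(z_1)>Y(z_1)$, or that (CP) holds and $z_1<z_*$. Then (CP) holds, and every $y\in[y_1,1)$ is stable.*

*Proof.* Starting at $z_1$, increase $z$ as long as the larger root $y_+(z)$ is below 1. The roots stay positive because $F(z,0)>0$, and they stay real by Lemma 4. By (16), $X-Y$ keeps its sign.

If $X>Y$, the process stops before $z_0$, since $X(z_0)=0<Y(z_0)$. If $X<Y$, it stops no later than $z_*$, since $F(z_*,1)=0$. Call the stopping point $z_2\geq z_1$. Each $y\in[y_1,1)$ then satisfies $F(z',y)\le0$ at some $z'\in[z_1,z_2]$, where $X-Y$ has its original sign. If $X>Y$, letting $y\to1$ in (16) proves (CP).

Now fix $y$ and move $z$ within the component of $\{F(\cdot,y)\le0\}$ that contains $z'$. If $X>y>Y$, decrease $z$. Since $F(0,y)=y^2$, we reach a zero with $F_z\le0$. If $X<y<Y$, increase $z$. Since $X(z_*)=1$, we reach a zero with $F_z\ge0$ before $z_*$. In both cases (18) gives $\mathcal E\le0$, and Lemma 1 applies. ∎

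The next lemma shows that every stable exponent supplies a starting point for Lemma 5.

**Lemma 6.** *Assume (CP). If an eigenfunction with $0<y<1$ and $\omega>0$ has $\mathcal E\le0$, then either $z<z_*$, or $z<z_0$ and $X(z)>Y(z)$.*

*Proof.* By Eq. (13), $\int q_e^2d\alpha\le0$ and $\int\tilde p_e^2d\beta\le0$. By Lemma 2, we may assume $h_1>0$ and $p_e>0$ on $(0,1]$, so that $h_4>0$.

Suppose first that $h_2\ge0$. Let $t(r)$ be the tangent line of $\tilde q_o$ at $r=1$. It is an ordinary tangent, and is not identically zero, because $\tilde P_o(1)=0$. We have $t(1)=h_2\ge0$, and we claim $t(0)<0$.

Otherwise $t>0$ on $(0,1)$. Move left from $r=1$. While $\tilde q_o>0$, Eq. (6) makes $\tilde p_o$ concave and nonpositive, so $\tilde q_o$ is convex and stays above $t$. This gives $\tilde q_o(0)\ge0$, contradicting $\tilde q_o(0)=-Sh_1<0$.

Take $\hat w$ from Lemma 3(b). Since $\hat p$ is concave, its tangent $\hat t$ at 1 has $\hat t(0)\ge0$ and $\hat t(1)>0$. Using $Q_e(1)=-S\tilde Q_o(1)$, we obtain

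$$\mathcal W(\hat w,w_e)\big|_1=-S\big[\hat t(0)t(1)-\hat t(1)t(0)\big]<0 .$$

The other three boundary values of $\mathcal W(\hat w,w_e)$ and $\mathcal W(w_e,\hat w)$ vanish. Two applications of Eq. (7) give

$$(z_*-z)\int\hat qq_e\,d\alpha=\sqrt{z_*}\;\mathcal W(\hat w,w_e)\big|_1<0 .$$

By (15), $z<z_*$. The case $h_3\le0$ is the mirror image.

There remains the case $h_2<0<h_3$. Here $q_e$ is concave with positive end values, so (F1) gives $z<\bar z$. The first and last rows of $Mh=0$ force $A_{00},B_{11}<0$, that is, $z<z_0$. Finally, (17) gives $\kappa>0$, so $X>Y$. ∎

**Lemma 7.** *If (MS) fails, all small $\xi>0$ are unstable. If (MS) holds, then for small $z>0$ the roots of $F(z,\cdot)$ are positive and tend to zero with $z$.*

*Proof.* Eq. (12) gives the locally uniform limits

$$\lim_{z\to0}\frac{F(z,zt)}{z^2}=t^2-\mathcal Tt+\mathcal D,\qquad
\lim_{y\to0}\frac{F(y\zeta,y)}{y^2}=1-\mathcal T\zeta+\mathcal D\zeta^2 . \tag{19}$$

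If (MS) fails, the second polynomial has its zeros outside $[0,\infty)$, and Hurwitz's theorem gives instability. If (MS) holds strictly, the first limit proves the claim.

Suppose equality holds. Replace $\int g\,d\alpha$ by $\int g\,d\alpha+\epsilon g(0)$, and $\dot p(0)$ by $\dot p(0)+\epsilon\omega q(0)$. This adds $\epsilon$ to $A_{00}$ and preserves Eqs. (7)–(9). The proof of Lemma 4 therefore applies to the modified function $F_\epsilon$.

The quantity $\mathcal T^2-4\mathcal D$ is quadratic in $\epsilon$, with leading coefficient $\beta_{11}^2>0$, so it is positive along a sequence $\epsilon\to0$. Choose $\delta>0$, independent of small $\epsilon$, such that for $0<z<\delta$ we have $A_{00}+\epsilon<0$ and $B_{11}<0$, and the vertex of $F_\epsilon(z,\cdot)$ lies in $(0,1)$. Along the sequence, the discriminant of $F_\epsilon(z,\cdot)$ is positive near $z=0$. By Lemma 4 it has no first zero in $(0,\delta)$. Letting $\epsilon\to0$ shows that $F(z,\cdot)$ has real roots on $(0,\delta)$, and (19) completes the proof. ∎

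**Proof of Theorem I.** If $\min(\alpha_{00},\beta_{11})\le0$, part (i) is Lemma 3. For the CQNLS equation with $\alpha_{00}>0$, condition (CP) fails, and Appendix B shows that $\xi=0$ is unstable. This proves (i).

Assume (CP). If $y_1\in(0,1)$ is stable, Lemmas 1, 6 and 5 show that all larger $y$ are stable. Instability is an open condition in $\xi$, so the unstable set is an interval $(0,\xi_0)$. By Lemmas 7 and 5, it is empty exactly when (MS) holds. Monotone and concave $f$ are treated in Sec. 2.5. ∎

Since $X\sim z\alpha_{00}\beta_{11}$ and $Y\sim z\alpha_{11}\beta_{00}$ as $z\to0$, Lemmas 7 and 5 also give the following.

**Corollary.** *If $\alpha_{00}<0$ and $\alpha_{00}\beta_{11}>\alpha_{11}\beta_{00}$, then (MS) implies (CP), and hence stability on the line.*

### 2.5 Monotone and concave nonlinearities

Write $\psi^2=W(r)$, so that $\dot W=-a-f$. The function $G=W-r\dot W=\psi^2-\phi\psi'$ is positive at both ends, and it satisfies

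$$\dot G=rf',\qquad \int G\,d\alpha=[-\psi/\phi]_0^\ell=0,\qquad \int G\,d\beta=[\phi/\psi]_0^\ell=0 .$$

If $f'\ge0$, then $e_0^2\le G/G(0)$, with equality only at $r=0$. Hence $\alpha_{00}<0$. If $f'\le0$, then similarly $e_1^2\le G/G(1)$ and $\beta_{11}<0$.

**Proof of Theorem II.** The function $H=\dot W^2-2W\ddot W$ has $\dot H=2Wf''\le0$ and $H(1)=\psi'(\ell)^2>0$. Choose

$$\omega=\tfrac12\sqrt{H(1)},\qquad p^\circ=\phi,\qquad q^\circ=\psi/(2\omega).$$

Differentiation gives

$$-d\dot p^\circ=\omega q^\circ d\alpha,\qquad -d\dot q^\circ=\omega\,\frac{H}{H(1)}\,p^\circ d\beta,\qquad P^\circ(0)=Q^\circ(1)=0 .$$

For the cubic equation this is an exact eigenfunction (compare [6]). In general $H/H(1)\ge1$, with equality at $r=1$, so it is a supersolution. By (F1), $z<\bar z$.

The Neumann series shows that the solution of Eq. (6) with the same end values lies below $(p^\circ,q^\circ)$. By Eq. (8), its inward slopes are no larger. Thus Eq. (9) gives

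$$N_{01}+\omega A_{00}\,q^\circ(0)\le0,\qquad N_{01}\,q^\circ(0)+\omega B_{11}\le0 .$$

These inequalities imply (CP), and Theorem I applies. ∎

## 3 The $\phi^2$-$\phi^4$-$\phi^6$ Theory and the CQNLS Model

### 3.1 Explicit form of the criterion

Here $W$ is a polynomial of degree at most three, positive on $[0,1)$, with a simple zero at 1. After rescaling $x$, every sign-changing wave is described by

$$W=(1-r)\big[\lambda^2(1-r)^2+2\gamma\lambda r(1-r)+r^2\big],\qquad\lambda>0,\quad\gamma>-1 .$$

The coefficients in Eq. (2) are then

$$a=3\lambda^2-2\gamma\lambda,\qquad b=8\gamma\lambda-6\lambda^2-2,\qquad c=3(\lambda^2-2\gamma\lambda+1).$$

Substituting $r/(1-r)=\lambda\tau^2$ gives $dx=d\tau/\sqrt{\lambda R}$, where $R=1+2\gamma\tau^2+\tau^4$. Introduce the complete elliptic integrals

$$I_k=\int_0^\infty\frac{\tau^{2k}\,d\tau}{R^{3/2}},\qquad j=\frac{I_1}{I_0},\qquad n=\frac1{2I_0}\int_0^\infty\frac{d\tau}{(1+\lambda\tau^2)\sqrt R}.$$

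The substitution preserves finite parts, because $\tau$ is odd about $x=0$ and $1/\tau$ is odd about $x=\ell$.

The inversion $\tau\to1/\tau$ gives $I_k=I_{2-k}$, and integrating $(\tau^3R^{-1/2})'$ gives $I_3=-3I_1-4\gamma I_0$. Therefore

$$\int_0^\infty\frac{d\tau}{\sqrt R}=2I_0(1+\gamma j),\qquad \int_0^\infty\frac{d\tau}{\tau^2\sqrt R}=-2I_0(j+\gamma).$$

Multiplying $d\alpha$ and $d\beta$ by positive constants does not affect (CP) or (MS). Using $W=\lambda^2R/(1+\lambda\tau^2)^3$, we may thus take

$$(\alpha_{ij})=\begin{pmatrix}-\dfrac{j+\gamma}{\lambda}-n&n\\ n&1+\gamma j-n\end{pmatrix},\qquad
(\beta_{ij})=\begin{pmatrix}1+\lambda j&\lambda(j+\lambda)\\ \lambda(j+\lambda)&\lambda^2(1-3\lambda j-4\lambda\gamma)\end{pmatrix}. \tag{20}$$

For $c\le0$, inserting (20) into (MS) decides the stability of every sign-changing wave.

We need two bounds on $j$. The number $1/j$ is the mean of $s=(\tau^2+\tau^{-2})/2$ with weight $(s+\gamma)^{-3/2}d\tau/\tau$. Hence $j<1$. Raising $\gamma$ multiplies this weight by an increasing function of $s$, so $j$ decreases with $\gamma$. At $\gamma=1$ it equals $1/3$.

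### 3.2 Dark soliton families

**Proposition I.** *If $\gamma\ge1$ and $\lambda^2(4\gamma+1)\ge5$, the wave is stable on the line.*

*Proof.* Let $g_\alpha(t)=\alpha_{00}+2\alpha_{01}t+\alpha_{11}t^2$, and define $g_\beta$ likewise. At $t_0=\lambda^{-1/2}$, Eq. (20) and $j\le1/3$ give

$$\begin{aligned}
g_\alpha(t_0)&=(1-\gamma)(1-j)/\lambda-n(1-t_0)^2\le0,\\
g_\beta(t_0)&\le(4+3j)\max(1,\lambda^2)-\lambda^2(4\gamma+3j)\le0 .
\end{aligned}$$

It follows that $\alpha_{00},\beta_{11}<0$ and $\alpha_{00}\beta_{11}>\alpha_{11}\beta_{00}+4\alpha_{01}\beta_{01}$. In particular, $\mathcal T>0$.

The zeros $t_1,t_2$ of $g_\alpha$ are real and lie in $|t|\ge t_0$, where $g_\beta\le0$. The resultant identity

$$\mathcal T^2-4\mathcal D=\alpha_{11}^2\,g_\beta(t_1)\,g_\beta(t_2)$$

now gives (MS), and the Corollary applies. ∎

This covers all waves with $b,c\le0$. In that case $W/(1-r)$ is nonincreasing, so $\lambda\ge1$, and $c\le0$ gives $\gamma\ge1$.

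Dark Solution II of [1] is proportional to $\mathrm{sn}/\sqrt{1-D\,\mathrm{sn}^2}$, with elliptic parameter $m$. With $k'=\sqrt{1-m}$ and $\tau^2=k'\mathrm{sn}^2/\mathrm{cn}^2$, one finds

$$2\gamma=k'+1/k',\qquad\lambda=(1-D)/k' .$$

These waves are therefore stable whenever $D\le1-\sqrt{1-m}$. This includes all $D<0$, where the quintic term is focusing.

Three members of this family were examined numerically in [1]. Proposition I applies to each.

| $(D,m)$ | Reported in [1] | Hypothesis of Proposition I | Conclusion |
|---|---|---|---|
| $(0.3,\,0.5)$ | stable | $0.98\,(1+3\sqrt2)>5$ | stable |
| $(0.3,\,0.7)$ | unstable | $\lambda^2=49/30>1$ | stable |
| $(0.5,\,0.99)$ | unstable | $\lambda^2=25>1$ | stable |

The unstable eigenvalues reported for the last two waves thus do not belong to the exact linearized problem. This agrees with the robustness seen in the time evolutions of [1].

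Dark Solution III has no zeros, so it is unstable for $m<1$. Dark Solution I, $\sqrt{1+\mathrm{sn}}$, solves Eq. (2) only if its sign is reversed at each zero, after which Theorem I applies to it.

### 3.3 Bright soliton families

Bright Solutions II.1, II.2 and IV of [1] have no zeros, so their nonconstant periodic members are unstable. Solutions I and II.3 fall under Theorem I once their signs are reversed at the zeros. Bright Solution III is proportional to $\mathrm{cn}/\sqrt{1-D\,\mathrm{sn}^2}$, and has

$$2\gamma=k'+1/k',\qquad\lambda=k'/(1-D).$$

**Proposition II.** *Fix $D$, and take $m<1$ sufficiently close to 1. Bright Solution III is stable on the line if $0<|D|<1$, and co-periodically unstable if $D<-1$.*

*Proof.* As $m\to1$, we have $\lambda\to0$ and $2\gamma\lambda\to\sigma=1/(1-D)$. Put $\Lambda=\log(1/\lambda)$. Since $I_0\sim(2\gamma)^{-1/2}$ and $\int R^{-1/2}d\tau=O(\gamma^{-1/2}\Lambda)$, we get $j=O(\lambda\Lambda)$ and $n=O(\Lambda)$. Eq. (20) gives

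$$\lambda^2\alpha_{00}\to-\frac\sigma2,\quad \alpha_{01}=O(\Lambda),\quad \beta_{00}\to1,\quad\beta_{01}=O(\lambda^2\Lambda),\quad\frac{\beta_{11}}{\lambda^2}\to1-2\sigma .$$

The substitution $s=\sqrt\lambda\,\tau$ and dominated convergence give

$$\alpha_{11}\to\chi(\sigma)=\frac{\sqrt\sigma}2\int_0^\infty\frac{s\,ds}{(1+s^2)\sqrt{\sigma+s^2}} .$$

If $D<-1$, then $\sigma<1/2$. So $\beta_{11}>0$, and (CP) fails.

Let $\sigma>1/2$. Both bounds $k(r,s)\le e_i(r)e_{1-i}(s)$ hold, and they give

$$K_\alpha e_i\le\alpha_{01}e_i,\quad K_\beta e_i\le\beta_{01}e_i,\quad K_\alpha e_1\le\alpha_{11}e_0,\quad K_\beta e_0\le\beta_{00}e_1 .$$

Hence, whenever $\eta=z\alpha_{01}\beta_{01}<1$, we have $z<\bar z$ and

$$1\le N_{01}\le\frac1{1-\eta},\quad 0\le A_{00}-\alpha_{00}\le\frac{z\alpha_{01}^2\beta_{00}}{1-\eta},\quad 0\le B_{11}-\beta_{11}\le\frac{z\beta_{01}^2\alpha_{11}}{1-\eta}.$$

For each fixed $z>0$, it follows that $A_{00}(z)$ is eventually negative and $X(z)\to z\sigma(\sigma-\frac12)$. Choosing $z$ large proves (CP). Finally,

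$$\mathcal T-2\sqrt{\mathcal D}\to\Big(\sqrt{\sigma(\sigma-\tfrac12)}-\sqrt{\chi(\sigma)}\Big)^2 .$$

Since $\chi(\sigma)/\sigma$ decreases and $\chi(1)=1/2$, this limit is positive except in the cubic case $\sigma=1$. ∎

For $-1<D<0$, these stable waves have both $b>0$ and $c>0$.

The same estimates show that the test at $\xi=\pi$ cannot be omitted from Theorem I. Take $\lambda=1/(3j+4\gamma)$, so that $\beta_{11}=0$. As $\gamma\to\infty$, we have $\alpha_{00}<0$, $\mathcal T\to\chi(1/2)>0$ and $\mathcal D\to0$. Thus for large $\gamma$, (MS) holds strictly, while $\xi=\pi$ is unstable by Lemma 3(c).

Both properties persist when $\lambda$ is increased slightly, which makes $\beta_{11}<0$. Then $\xi=0$ is stable by Lemma 3(a). For small $y$, Eq. (19) gives two simple zeros $z$ with $F<0$ between them. By (16) and (18), one of them has $\mathcal E<0$. These waves are therefore stable for all $\xi$ near zero, but unstable at $\xi=\pi$.

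## 4 Conclusions

For real periodic waves of the CQNLS equation, spectral stability on the line is equivalent to co-periodic stability together with modulational stability. The same is true for every monotone or concave nonlinearity. A co-periodically stable sign-changing wave can have only the classical sideband instability, with no isolated bands of unstable exponents. For concave nonlinearities, the single inequality $\mathcal T\ge2\sqrt{\mathcal D}$ decides the stability of every sign-changing wave.

These results concern the spectrum and do not establish nonlinear stability. For a focusing quintic term, (CP) is given by convergent series rather than in closed form. The waves of [1] with nonlinear phase are not covered, since their linearization does not have the form (3).

## Appendix A: Proof of Lemma 4

By (18), we must show that $\kappa\mathcal E<0$. Let $\mathcal V$ be the real span of $w_e$ and $w_o$. By (17), all $h_i$ are nonzero, so the table of end values shows that $w_o,\tilde w_e$ form a basis of $\mathcal V$.

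**Step 1: a formula for the energy.** Eqs. (9) and (11) give

$$\mathcal W(w_o,w_e)\big|_0=\tfrac12h^T(\partial_\theta M)h,$$

which vanishes because $F_y=0$. By (10), $\mathcal W(w_e,\cdot)$ and $\mathcal W(\cdot,w_o)$ also vanish at 0. Thus $\mathcal W|_0=0$ on $\mathcal V\times\mathcal V$.

By Eq. (7), $\mathcal W|_1$ is then symmetric on $\mathcal V$. Since $\mathcal W(\tilde w_o,\cdot)$ and $\mathcal W(\cdot,\tilde w_e)$ vanish at 1, it is zero as well. The bilinear forms $\int q\hat q\,d\alpha$ and $\int p\hat p\,d\beta$ therefore agree on $\mathcal V$. Inserting the definitions of $\tilde w_e,\tilde w_o$ gives

$$S\mathcal E=\int q_o\tilde q_e\,d\alpha-\int p_e\tilde p_o\,d\beta . \tag{A1}$$

Both integrals are ordinary ones. We show that neither integrand changes sign.

**Step 2: subintervals.** For $0<t<1$, Eq. (9) holds on $[0,t]$ with matrices $A^t,B^t,N^t$. These are built from the Green function of $[0,t]$ and the functions $1-r/t$ and $r/t$. That Green function is at most $k$, and $1-r/t\le e_0$. Termwise comparison therefore gives $A^t_{00}\le A_{00}<0$.

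The matrix $B^t$ has positive entries and is positive definite. Indeed, $d\beta$ is an ordinary measure on $[0,t]$, and each term $\int g(K_\alpha K_\beta)^ig\,d\beta$ of its series is a squared norm in $L^2(d\beta)$ or $L^2(d\alpha)$.

**Step 3: $q_o$ has the sign of $h_2$ on $(0,1]$.** For the solution $w_o$, combine $Q(0)=0$ and $\mathcal W(w_o,w_o)|_1=0$ with Eq. (9). This gives

$$2N_{10}\,p_0q_1+\omega\big(A_{11}q_1^2+B_{00}p_0^2-B_{11}p_1^2\big)=0 .$$

Hence $p_o(0)q_o(1)<0$.

Suppose $q_o(t)=0$ with $0<t<1$. On $[0,t]$, Eq. (9) reads $\omega B^t\mathbf p=(0,-\dot q_o(t))$, so

$$p_o(0)=\frac{B^t_{01}}{\omega\det B^t}\,\dot q_o(t).$$

After its last zero, $q_o$ would have the sign of $p_o(0)$, a contradiction. So $q_o$ has the sign of $q_o(1)=Ch_2$ throughout.

**Step 4: $\tilde q_e$ has the sign of $h_1$ on $[0,1)$.** Suppose the Wronskian of $q_o$ and $\tilde q_e$ vanishes at some $t\in(0,1)$. Then some nonzero $w\in\mathcal V$ has $Q(t)=0$. Eq. (9) on $[0,t]$ gives

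$$\mathcal W(w,w)\big|_0=\omega\big(\mathbf p^TB^t\mathbf p-A^t_{00}q_0^2\big)>0,$$

contradicting Step 1. Thus $\tilde q_e/q_o$ is strictly monotone on $(0,1]$. It vanishes at 1, so $\tilde q_e$ has no other zero and keeps the sign of $\tilde q_e(0)=Ch_1$.

**Step 5: conclusion.** By mirror symmetry, $\tilde p_o$ has the sign of $h_3$ and $p_e$ has the sign of $h_4$ on $(0,1)$. Eqs. (17) and (A1) now give $\kappa\mathcal E<0$. ∎

## Appendix B: CQNLS Waves with $\alpha_{00}\ge0$

We show that $\xi=0$ is unstable for these waves.

**The matrix $(\beta_{ij})$ is positive definite.** By Eq. (20), $\epsilon:=-(j+\gamma)\ge\lambda n>0$. So $\gamma<0$ and $1/3<j<1$. Also,

$$\lambda^{-2}\det(\beta_{ij})=(1-j^2)(1-\lambda^2)+4\lambda\epsilon(1+\lambda j), \tag{B1}$$

which is positive for $\lambda\le1$. For $\lambda>1$, we use

$$\frac1{1+\lambda\tau^2}+\frac1{1+\lambda\tau^{-2}}\ge\frac2{1+\lambda}.$$

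Since $d\tau/\sqrt R$ is invariant under inversion, this gives

$$n\ge\frac{1+\gamma j}{1+\lambda}=\frac{1-j^2-\epsilon j}{1+\lambda}.$$

Together with $\epsilon\ge\lambda n$ and $3j>1$, it follows that

$$4\epsilon(1+\lambda j)\ge\epsilon(1+\lambda+\lambda j)\ge\lambda(1-j^2).$$

So (B1) is at least $1-j^2>0$. As $\beta_{00}>0$, the matrix is positive definite.

**Instability.** Choose a nonzero affine function $p(r)$ with $\int e_0p\,d\beta=0$, and set $U=\psi\int_0^xp\,d\beta$. Then $L_+U=-2\dot p\,\phi$, so $U$ is smooth on $[0,\ell]$. Moreover,

$$U(0)=0,\qquad 2\int_0^\ell U\phi\,dx=\int e_0p\,d\beta=0,$$

$$U(\ell)=-\frac{p(1)}{\psi'(\ell)},\qquad U'(\ell)=\psi'(\ell)\int p\,d\beta .$$

Integrating by parts, the quadratic form of $L_+$ on $[0,\ell]$ takes at $U$ the value

$$U(\ell)U'(\ell)=-p(1)\int p\,d\beta=-\int p^2d\beta<0 .$$

On functions odd about 0 and even about $\ell$, the operator $L_-$ is nonnegative, with kernel spanned by $\phi$. As in the Vakhitov–Kolokolov argument [19], minimizing $\langle L_+U,U\rangle/\langle L_-^{-1}U,U\rangle$ over such $U\perp\phi$ gives a negative eigenvalue $4z$. Hence $\xi=0$ is unstable. ∎

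## References

1. A. Khare, A. Saxena and K. J. H. Law, arXiv:1101.2441.
2. G. Rowlands, J. Inst. Math. Appl. **13**, 367 (1974).
3. T. Gallay and M. Haragus, *Stability of small periodic waves for the nonlinear Schrödinger equation*, arXiv:math/0609026.
4. N. Bottman, B. Deconinck and M. Nivala, J. Phys. A **44**, 285201 (2011).
5. B. Deconinck and B. L. Segal, arXiv:1610.08539; B. Deconinck and J. Upsal, arXiv:1901.08702.
6. S. Gustafson, S. Le Coz and T.-P. Tsai, *Stability of periodic waves of 1D cubic nonlinear Schrödinger equations*, arXiv:1606.04215.
7. K. P. Leisman, J. C. Bronski, M. A. Johnson and R. Marangell, *Stability of traveling wave solutions of nonlinear dispersive equations of NLS type*, arXiv:1910.05392.
8. C. Audiard and L. M. Rodrigues, *About plane periodic waves of the nonlinear Schrödinger equations*, arXiv:2105.08341.
9. J. C. Bronski, V. M. Hur and R. Marangell, *Floquet theory and stability for Hamiltonian partial differential equations*, arXiv:2309.03962.
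10. G. Alves and F. Natali, arXiv:2110.01978.
11. Y. V. Kartashov, V. A. Vysloukh, A. A. Egorov and A. S. Zelenina, J. Opt. Soc. Am. B **21**, 982 (2004).
12. D. Nath, B. Roy and R. Roychoudhury, Opt. Commun. **393**, 224 (2017).
13. J. C. Bronski and Z. Rapti, arXiv:nlin/0504052.
14. M. Haragus and T. Kapitula, Physica D **237**, 2649 (2008).
15. M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).
16. J. Bognár, *Indefinite Inner Product Spaces* (Springer, 1974), Chap. IX.
17. W. Leighton and Z. Nehari, Trans. Amer. Math. Soc. **89**, 325 (1958).
18. M. G. Krein and M. A. Rutman, Uspekhi Mat. Nauk **3**, no. 1, 3 (1948).
19. N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).
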